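# Incremental SVD is near-optimal at all times and asymptotically exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block incremental SVD (MOSES) appends b new samples to its current approximation and truncates back to rank r. For Gaussian data, Eftekhari, Hauser and Grammenos bounded its squared error by the optimum times a factor that grows polynomially with the stream length. The degree of this polynomial depends on the condition number. We replace the factor by $(1+O(\sqrt{r/b}))^2$, simultaneously for all stream lengths, for subgaussian data with arbitrary covariance, and we give lower bounds for this dependence on r/b. For every fixed b ≥ 1 and every law with a density and a finite fourth moment, we prove that the factor tends to 1 almost surely. When there is an eigengap, we determine the exact exponent of convergence.

## 1. Setting and results

Let $y_1,y_2,\ldots\in\mathbb R^n$ be i.i.d. copies of a centred vector $y$ whose covariance $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Put
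$$\rho^2=\sum_{i>r}\lambda_i,\qquad \gamma=1-\lambda_{r+1}/\lambda_r .$$
We assume $\rho>0$, since otherwise the algorithm reproduces the data exactly.

Split the stream into blocks $B_1,B_2,\ldots$ of $b$ columns. The matrix $Y_k=[B_1\cdots B_k]$ has $t_k=kb$ columns. Write $[\,\cdot\,]_r$ for the rank-$r$ truncated SVD, with ties broken measurably. Starting from the empty matrix, MOSES computes
$$\hat Y_k=\big[\,[\hat Y_{k-1}\ \ B_k]\,\big]_r=P_k[\hat Y_{k-1}\ \ B_k],$$
where $P_k$ is an orthogonal projector of rank $r$. The case $b=1$ is the classical incremental SVD. Define
$$E_k=\|Y_k-\hat Y_k\|_F^2,\qquad \mathrm{OPT}_k=\|Y_k-[Y_k]_r\|_F^2,\qquad R(P)=\operatorname{tr}(P^\perp\Sigma),$$
where $P^\perp=I-P$. The minimum of the population risk $R$ over rank-$r$ projectors is $\rho^2$.

### Previous results

To my knowledge, the best statistical guarantee for this algorithm is Theorem 1 of [1]. It assumes Gaussian data. Let $T=kb$, $p>1$, $1\le\alpha\le\sqrt{T/\log T}$ and
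$$\eta=\sqrt{\lambda_1/\lambda_r}+\sqrt{2\alpha\rho^2/(p^{1/3}\lambda_r)}.$$
For $b\ge C_p\alpha r$ and $k\ge p\eta^2$, it states that
$$\frac{E_k}{T}\lesssim\frac{\alpha p^{1/3}4^{p\eta^2}}{(p^{1/3}-1)^2}\,\min\Big(\frac{\lambda_1}{\lambda_r}\rho^2,\ r\lambda_1+\rho^2\Big)\Big(\frac{k}{p\eta^2}\Big)^{p\eta^2-1}\tag{1}$$
except with probability $T^{-c\alpha^2}+e^{-c\alpha r}$. Its bound on $R(P_k)$ is the right side of (1) plus $\alpha(n-r)\lambda_1\sqrt{\log T/T}$. Both bounds diverge as $k\to\infty$.

Deterministic analyses add up the local truncation errors [2, 3], and also grow with the stream. For example, Zhang [3] proves an operator-norm bound of $\sqrt T$ times the truncation tolerance. Arora, Cotter and Srebro [4] give a two-point distribution on which incremental SVD converges to the wrong direction.

Strong guarantees are known for other algorithms. These include Oja's method, which needs a step-size schedule [5, 6, 7], and Frequent Directions, which keeps about $r+r/\epsilon$ directions to find a $(1+\epsilon)$-optimal subspace [8]. Those results do not apply to the iteration above.

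### New results

Call $y$ *$\psi$-subgaussian* if $\mathbb E\exp\big(\langle v,y\rangle^2/(\psi^2v^\top\Sigma v)\big)\le2$ whenever $v^\top\Sigma v>0$. Every centred Gaussian vector is 2-subgaussian. In Theorem 1 and its proof, the constants $C,c>0$ depend only on $\psi$.

**Theorem 1 (all stream lengths).** Let $y$ be $\psi$-subgaussian, $b\ge1$, $u\ge1$, and $\varepsilon=C\sqrt{(r+u)/b}$. With probability at least $1-e^{-u}$, the following hold for all $k$ simultaneously.

(a) $E_k\le(1+\varepsilon)^2\,\mathrm{OPT}_k$. If $t_k\ge C(r+u)$, then also
$$\max\{E_k/t_k,\ R(P_k)\}\le(1+\varepsilon)^2\rho^2 .$$

(b) If $\gamma>0$ and $b\ge C(r+u)\gamma^{-2}(1+\rho^2/\lambda_r)^2$, then (a) holds with $\varepsilon k^{-\gamma/5}$ in place of $\varepsilon$.

If $b\ge C(r+u)$, part (a) remains true when only the first block has size $b$ and the later blocks have arbitrary deterministic sizes, for example size one.

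Under the hypotheses of (1), the choice $u=\alpha r$ replaces both bounds of [1] by an absolute constant times $\rho^2$. The dependence on the stream length, the condition number and the dimension disappears.

**Theorem 2 (lower bounds).** There are absolute constants $C,c>0$ with the following properties.

(a) If $b\ge Cr$, then for standard Gaussian data in a suitable dimension, $E_{25}\ge(1+c\sqrt{r/b})\,\mathrm{OPT}_{25}$ with probability at least $1/3$.

(b) If $b+\log r\le cr$, then for some 3-subgaussian law, $\liminf_k E_k/\mathrm{OPT}_k\ge cr/(b+\log r)$ with probability at least $1/2$.

So, for constant $u$, Theorem 1(a) has the right order both for $b\ge Cr$ and for $\log r\le b\le cr$. A logarithmic gap remains when $b<\log r$.

**Theorem 3 (exactness and the exact rate).** Suppose that $y$ has a Lebesgue density on the range of $\Sigma$ and that $\mathbb E\|y\|^4<\infty$. Fix any $b\ge1$. The following hold almost surely.

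(a) $P_k$ converges to a minimiser of $R$, and $E_k/\mathrm{OPT}_k\to1$. No eigengap is needed.

(b) If $0<\gamma<1/2$, then $E_k/\mathrm{OPT}_k-1=\Theta(k^{-2\gamma})$ and $R(P_k)-\rho^2=\Theta(k^{-2\gamma})$.

(c) If $\gamma\ge1/2$, then $E_k/\mathrm{OPT}_k-1=k^{-1+o(1)}$ and $R(P_k)-\rho^2\le k^{-1+o(1)}$.

Theorem 3 covers every Gaussian law. It is asymptotic, and its implied constants are random. The example of [4] shows that the density assumption cannot simply be dropped.

## 2. Deterministic facts

Put $S_0=0$, let $P_0$ be any rank-$r$ projector, and define
$$S_k=\hat Y_k\hat Y_k^\top,\quad M_k=S_{k-1}+B_kB_k^\top,\quad K_k=Y_kY_k^\top,\quad L_k=\operatorname{tr}(P_k^\perp K_k).$$
Then $S_k=P_kM_k=[M_k]_r$. The discarded part is $D_k=P_k^\perp M_k\succeq0$. Telescoping gives $K_k=S_k+\Delta_k$, where $\Delta_k=\sum_{j\le k}D_j$.

**Lemma 4.** For arbitrary block sizes:

(a) $E_k=\operatorname{tr}\Delta_k=L_k+\operatorname{tr}(P_k\Delta_k)\ge L_k$;

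(b) $E_{k+1}\le E_k+\|P_k^\perp B_{k+1}\|_F^2$;

(c) $E_k\le k\,\mathrm{OPT}_k$.

*Proof.* We first show by induction that $(Y_k-\hat Y_k)\hat Y_k^\top=0$. Let $W=[\hat Y_{k-1}\ B_k]$ and $Z=[Y_{k-1}-\hat Y_{k-1}\ \ 0]$. The induction hypothesis gives $ZW^\top=0$, so
$$(Y_k-\hat Y_k)\hat Y_k^\top=(Z+P_k^\perp W)W^\top P_k=P_k^\perp M_kP_k=0.$$
Hence $E_k=\operatorname{tr}K_k-\operatorname{tr}S_k=\operatorname{tr}\Delta_k$. Since $P_k^\perp K_k=P_k^\perp\Delta_k$, part (a) follows.

For (b), optimality of $P_{k+1}$ gives $\operatorname{tr}D_{k+1}\le\operatorname{tr}(P_k^\perp M_{k+1})=\|P_k^\perp B_{k+1}\|_F^2$.

For (c), if $j\le k$ then $M_j\preceq K_j\preceq K_k$, so $\operatorname{tr}D_j\le\mathrm{OPT}_k$. ∎

**Lemma 5.** Let $M\succeq0$ and let $P$ be a rank-$r$ projector. Let $a$ be the smallest eigenvalue of the compression of $M$ to the range of $P$. Let $a'$ be the largest eigenvalue of its compression to the range of $P^\perp$. If $a>a'$, then
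$$\operatorname{tr}[M]_r-\operatorname{tr}(PM)\le\|P^\perp MP\|_F^2/(a-a').\tag{2}$$
If moreover $M=K_k$ and $P=P_k$, then
$$L_k-\mathrm{OPT}_k\le(a'/a)(E_k-\mathrm{OPT}_k).\tag{3}$$

*Proof.* Let $Q$ be any rank-$r$ projector and $s=\operatorname{tr}(P^\perp Q)=\operatorname{tr}(PQ^\perp)$. Then $\|P^\perp QP\|_F^2\le s$. Splitting $M$ into blocks gives
$$\operatorname{tr}((Q-P)M)\le-(a-a')s+2\sqrt s\,\|P^\perp MP\|_F.$$
Maximising over $s$ proves (2). In the second situation, Lemma 4(a) gives
$$\|P^\perp K_kP\|_F^2=\|P^\perp\Delta_kP\|_F^2\le\|P^\perp\Delta_k^{1/2}\|^2\,\|\Delta_k^{1/2}P\|_F^2=a'(E_k-L_k).$$
So $(a-a')(L_k-\mathrm{OPT}_k)\le a'(E_k-L_k)$, which is (3). ∎

## 3. Proof of Theorem 1

By Lemma 4(b), each new sample adds at most $R(P_k)$ to the error on average. By Lemma 4(a) and uniform concentration, $R(P_k)$ is at most about $E_k/t_k$. Thus the average error is almost nonincreasing. We now make this precise.

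### 3.1 Concentration

We use Bernstein's inequality and two further published results.

* **Covariance concentration** [9, Theorem 9]. Let $z_i$ be i.i.d., centred and $\psi$-subgaussian, with covariance $\Gamma$ satisfying $\|\Gamma\|\le1$ and $\operatorname{tr}\Gamma\le d$. For $s\ge1$, with probability at least $1-e^{-s}$,
$$\Big\|\sum_{i\le t}(z_iz_i^\top-\Gamma)\Big\|\le C\big(\sqrt{t(d+s)}+d+s\big).$$
* **The Lévy–Ottaviani inequality** [10, §1.1]. Partial sums $N_t$ of independent vectors in a normed space satisfy $\mathbb P(\max_{t\le T}\|N_t\|>3x)\le3\max_{t\le T}\mathbb P(\|N_t\|>x)$.

The next lemma is a time-uniform form of projection-cost preservation. The idea of splitting the spectrum at $\rho^2/r$ is from Cohen, Musco and Musco [11].

**Lemma 6.** Let $m\ge r+u$, $\delta=C_1\sqrt{(r+u)/m}$ and $\delta(t)=\delta\,(m/t)^{1/4}$, where $C_1$ depends only on $\psi$. Suppose $\delta\le1$. With probability at least $1-e^{-u}/3$, the matrices $\hat\Sigma_t=t^{-1}\sum_{i\le t}y_iy_i^\top$ satisfy, for all $t\ge m$,
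$$|\operatorname{tr}(P^\perp\hat\Sigma_t)-R(P)|\le\delta(t)R(P)\quad\text{for all rank-}r\text{ projectors }P,\tag{4}$$
$$|\lambda_i(\hat\Sigma_t)-\lambda_i|\le\delta(t)(\lambda_i+\rho^2)\quad\text{for all }i.\tag{5}$$

*Proof.* Let $\mu=\rho^2/r$. Write $\Sigma=\Sigma_1\oplus\Sigma_2$, where $\Sigma_1$ carries the eigenvalues larger than $\mu$. Put $W=\Sigma_1\oplus\mu I$ and $Q=0\oplus I$. Then
$$\Sigma\preceq W\preceq\Sigma+\rho^2I,\qquad\operatorname{tr}(W^{-1}\Sigma)\le2r,\qquad\operatorname{tr}(Q\Sigma)\le2\rho^2.$$
For symmetric $N$, define the norm
$$\|N\|_\star=\|W^{-1/2}NW^{-1/2}\|+|\operatorname{tr}(QN)|/\rho^2.$$

Each of the four blocks of $W^{1/2}(P^\perp-Q)W^{1/2}$ has nuclear norm at most $R(P)$:

* The block $\Sigma_1^{1/2}(P^\perp)_{11}\Sigma_1^{1/2}$ is positive semidefinite with trace at most $R(P)$.
* The block $-\mu P_{22}$ has nuclear norm at most $\mu r=\rho^2\le R(P)$.
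* The block $\sqrt\mu\,(P^\perp)_{21}\Sigma_1^{1/2}$ has rank at most $r$, because $(P^\perp)_{21}=-P_{21}$. Its Frobenius norm is at most $\sqrt{\mu R(P)}$. So it and its transpose have nuclear norm at most $\sqrt{r\mu R(P)}\le R(P)$.

It follows that $|\operatorname{tr}(P^\perp N)|\le4\|N\|_\star R(P)$. Also $\pm N\preceq\|N\|_\star(\Sigma+\rho^2I)$. It therefore suffices to show that $N_t=t(\hat\Sigma_t-\Sigma)$ satisfies $4\|N_t\|_\star\le t\,\delta(t)$ for all $t\ge m$.

Apply covariance concentration to $W^{-1/2}y_i$ and Bernstein's inequality to $\|Qy_i\|^2$. For all $t,s\ge1$ this gives
$$\mathbb P\big(\|N_t\|_\star>C(\sqrt{t(r+s)}+r+s)\big)\le2e^{-s}.$$
For each $j\ge0$, apply the Lévy–Ottaviani inequality with $T=2^{j+1}m$ and $s=u+j+4$. The total failure probability is at most $\sum_j6e^{-u-j-4}\le e^{-u}/3$. On the complementary event,
$$\|N_t\|_\star/t\le C\,2^{-j/4}\sqrt{(r+u)/m}\qquad(2^jm\le t\le2^{j+1}m).$$
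This is the required bound when $C_1$ is large enough. ∎

For a sample $y_i$ in block $k+1$, set $\xi_i=\|P_k^\perp y_i\|^2/R(P_k)$. Given the past, $\xi_i$ is a convex combination of variables $\langle v,y_i\rangle^2/(v^\top\Sigma v)$. So, conditionally, $\mathbb E\xi_i=1$ and $\mathbb Ee^{\xi_i/\psi^2}\le2$. Hence $\mathbb Ee^{\theta(\xi_i-1)}\le e^{C\theta^2}$ for $|\theta|\le c$.

Let $w_i$ be predictable weights with $|w_i|\le C/m$ and $\sum_iw_i^2\le C/m$, where $m\ge u$. Apply the maximal inequality to the exponential supermartingale with parameter $c\sqrt{um}$. With probability at least $1-e^{-u}/3$,
$$\sup_t\sum_{m<i\le t}w_i(\xi_i-1)\le C\sqrt{u/m}.\tag{6}$$
We use Lemma 6 once and (6) at most twice, so the total failure probability is at most $e^{-u}$.

### 3.2 Part (a)

Allow arbitrary deterministic block sizes. Let $\ell$ be the first index with $m:=t_\ell\ge C_0(r+u)$, where $C_0$ is large enough that $\delta\le1/2$. Write $\delta_k=\delta(t_k)$ and $e_k=E_k/t_k$. For $k\ge\ell$, (4) and Lemma 4(a) give
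$$R(P_k)\le(1+2\delta_k)L_k/t_k\le(1+2\delta_k)e_k,\qquad|\mathrm{OPT}_k/t_k-\rho^2|\le\delta_k\rho^2.\tag{7}$$
By Lemma 4(b), $E_{k+1}\le t_ke_k+(1+2\delta_k)e_k\sum_{t_k<i\le t_{k+1}}\xi_i$. Divide by $t_{k+1}$ and use $1+x\le e^x$ to get
$$e_{k+1}\le e_k\exp\Big(2\delta_k\Big(1-\frac{t_k}{t_{k+1}}\Big)+\sum_{t_k<i\le t_{k+1}}w_i(\xi_i-1)\Big),\qquad w_i=\frac{1+2\delta_k}{t_{k+1}}\le\frac2i .$$
Since $1-x\le4(1-x^{1/4})$ on $[0,1]$, the first term in the exponent is at most $8(\delta_k-\delta_{k+1})$. These terms sum to at most $8\delta$. The remaining terms are controlled by (6). Hence $e_k\le e^{C\delta}e_\ell$ for all $k\ge\ell$.

Lemma 4(c) and (7) give $e_\ell\le\ell(1+\delta)\rho^2$. Using (7) again,
$$\max\Big\{\frac{E_k}{\mathrm{OPT}_k},\frac{e_k}{\rho^2},\frac{R(P_k)}{\rho^2}\Big\}\le\ell(1+C\delta)\qquad(k\ge\ell).\tag{8}$$
For $k<\ell$, Lemma 4(c) gives $E_k\le\ell\,\mathrm{OPT}_k$.

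If the first block has size $b\ge C_0(r+u)$, then $\ell=1$ and $\delta=C_1\sqrt{(r+u)/b}$. If all blocks have size $b<C_0(r+u)$, then $\ell\le2C_0(r+u)/b$. This proves (a) and the final assertion of the theorem.

### 3.3 Part (b)

Now $\ell=1$ and $\delta_k=\delta k^{-1/4}$. The hypothesis on $b$ makes $\delta(\lambda_r+\rho^2)$ as small a multiple of $\gamma\lambda_r$ as we wish.

Let $\hat\lambda_i$ be the eigenvalues of $K_k/t_k$ and put $x=(L_k-\mathrm{OPT}_k)/t_k$. By (7) and (8), $x\le C\delta\rho^2$.

By Cauchy interlacing, the eigenvalues of the compression of $K_k/t_k$ to the range of $P_k$ are at most $\hat\lambda_1,\dots,\hat\lambda_r$ respectively, and their deficits sum to $x$. Likewise, the eigenvalues of the complementary compression are at least $\hat\lambda_{r+1},\dots,\hat\lambda_n$, and their excesses sum to $x$. So, by (5) and in the notation of Lemma 5,
$$a/t_k\ge\hat\lambda_r-x\ge(1-0.1\gamma)\lambda_r,\qquad a'/t_k\le\hat\lambda_{r+1}+x\le(1-0.9\gamma)\lambda_r.$$
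In particular $a'/a\le1-\omega$, where $\omega=\gamma/5$. Now (3) and (7) give
$$R(P_k)\le(1-\omega)e_k+\omega\rho^2+C\delta_k\rho^2.$$

Put $z_k=e_k/\rho^2-1$ and $h_k=\min\{2,R(P_k)/\rho^2\}$. By (8), $h_k=R(P_k)/\rho^2$ on our event. Lemma 4(b) yields
$$z_{k+1}\le\Big(1-\frac\omega{k+1}\Big)z_k+\frac{C\delta_k}{k+1}+\frac{h_k}{(k+1)b}\sum_{t_k<i\le t_{k+1}}(\xi_i-1).$$
Divide by $\pi_{k+1}$, where $\pi_k=\prod_{j=2}^k(1-\omega/j)\asymp k^{-\omega}$, and sum over $k$.

The deterministic terms total at most $C\delta\sum_kk^{\omega-5/4}\le C\delta$. The noise weights in block $k+1$ are at most $Ck^{\omega-1}/b$, so (6) applies. Since $z_1\le\delta$, we obtain $z_k\le C\delta k^{-\omega}$. Together with (7), this proves (b). ∎

## 4. Proof of Theorem 2

**Part (a).** Let $A$ be a large absolute integer. Take $n=Ar$, $b\ge An$, $y\sim N(0,I_n)$ and $T=25b$. Consider three events:

1. $\|B_jB_j^\top-bI\|\le h:=3\sqrt{nb}$ for all $j\le25$.
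2. $\lambda_r(K_{25})\ge T+\sqrt{nT}=T+5\sqrt{nb}$.
3. $\sum_{j=2}^{25}\|P_{j-1}B_j\|_F^2\le24rb$.

The singular values of $B_j$ lie in $\sqrt b\pm1.2\sqrt n$ except with probability $2e^{-0.02n}$ [12, Corollary 5.35]. So the probability of the first event tends to 1 as $A\to\infty$.

Bai and Yin [13] proved that if $n\to\infty$ and $n/T\to0$, the empirical spectral distribution of $(K_{25}-TI)/\sqrt{nT}$ converges to the semicircle law on $[-2,2]$. Since $r/n=1/A$, the probability of the second event tends to 1 along every admissible parameter sequence with $A\to\infty$. The convergence is therefore uniform in $r$ and $b$.

The sum in the third event has law $\chi^2_{24rb}$, so that event has probability at least $1/2$. For large $A$, all three events hold together with probability at least $1/3$.

On these events, apply (2) to $M_j$ and $P_{j-1}$ for $2\le j\le 25$. Since $\lambda_r(S_{j-1})\ge b-h$, we have
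$$a-a'\ge2(b-h)-(b+h)\ge b/2,\qquad\|P_{j-1}^\perp M_jP_{j-1}\|_F^2\le rh^2.$$
Thus $\operatorname{tr}S_j\le\operatorname{tr}S_{j-1}+\|P_{j-1}B_j\|_F^2+18rn$. For large $A$, summing gives
$$\operatorname{tr}S_{25}\le r(b+h)+24rb+432rn\le rT+4r\sqrt{nb}.$$
Therefore $E_{25}-\mathrm{OPT}_{25}=\operatorname{tr}[K_{25}]_r-\operatorname{tr}S_{25}\ge r\sqrt{nb}$. Also $\mathrm{OPT}_{25}\le\operatorname{tr}K_{25}\le50nb$. So $E_{25}/\mathrm{OPT}_{25}\ge1+\sqrt{r/b}/(50\sqrt A)$.

**Part (b).** As in [4], we exploit exact orthogonality. Let $A$ be a large absolute constant and $\sigma^2=A(b+\log r)/r<1$. In $\mathbb R^r\oplus\mathbb R$, let $y=(x,0)$ with $x\sim N(0,I_r)$ with probability $1/2$. Otherwise let $y=(0,\pm\sigma)$ with a fair sign. This law is 3-subgaussian, and $\Sigma=\frac12(I_r\oplus\sigma^2)$.

Let $N_k$ count the samples of the second type in $Y_k$. Let $v_k\in\mathbb R^r$ be a unit eigenvector for the smallest eigenvalue of the upper-left $r\times r$ block of $S_k$. With probability at least $1/2$,
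$$N_k\ge t_k/4\ \text{ whenever }t_k\ge r/2,\qquad\|(v_{k-1},0)^\top B_k\|^2<\sigma^2t_k/4\ \text{ whenever }t_k>r.$$
Indeed, by Hoeffding's inequality and $\mathbb P(\chi_b^2\ge s)\le2^{b/2}e^{-s/4}$, the failure probability is at most
$$\sum_{t\ge r/2}e^{-t/8}+\sum_{i\ge1}r\,2^{b/2}e^{-iA(b+\log r)/16}.$$
This is small for large $A$, because $r>A$.

On this event we claim that $S_k=G_k\oplus\sigma^2N_k$ for all $k$, for some matrices $G_k$. While $t_k\le r$ nothing is discarded, so the claim holds.

If $t_k>r$, then $t_{k-1}\ge r/2$ and $N_{k-1}\ge1$. So $G_{k-1}$ is singular, and $G_{k-1}v_{k-1}=0$. The first block of the block-diagonal matrix $M_k$ therefore has an eigenvalue strictly below $\sigma^2N_k$. The single discarded direction lies in that block, which proves the claim.

Hence $R(P_k)=1/2$ whenever $t_k>r$. By the law of large numbers, $E_k/t_k\ge L_k/t_k\to1/2$, while $\mathrm{OPT}_k/t_k\to\sigma^2/2$. ∎

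## 5. Proof of Theorem 3

Restricting to the range of $\Sigma$, we may assume $\Sigma\succ0$ and $n>r$. All statements about the iterates hold almost surely. Implied constants may be random, except in the proof of Lemma 7.

Put $X_k=S_k/t_k$, $A_k=B_kB_k^\top/b$ and $q_k=1+\|A_k\|$. Then $\mathbb Eq_k^2<\infty$, $q_k/k\to0$, and
$$X_k=\big[(1-1/k)X_{k-1}+A_k/k\big]_r.\tag{9}$$
Let $\mathcal M$ be the manifold of positive semidefinite matrices of rank $r$. For $X\in\mathcal M$ with range projector $P$, the orthogonal projection onto the tangent space is $\Pi_XH=H-P^\perp HP^\perp$. The map $[\,\cdot\,]_r$ is smooth near $X$, with derivative $\Pi_X$ at $X$. Define
$$f(X)=\tfrac12\|X-\Sigma\|_F^2,\qquad g(X)=\Pi_X(\Sigma-X)=(P\Sigma P-X)+P\Sigma P^\perp+P^\perp\Sigma P.$$

We use the following elementary fact, known as Chung's lemma. If $w_k\ge0$ and $w_k\le(1-\alpha/k)w_{k-1}+O(k^{-1-\beta})$, with $\alpha,\beta>0$ distinct, then $w_k=O(k^{-\min(\alpha,\beta)})$.

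### Step 1. The iterates stay in a compact subset of $\mathcal M$

We have $X_k\preceq K_k/t_k\to\Sigma$. For a lower bound, we choose adapted orthonormal bases $U_k\in\mathbb R^{n\times r}$ of the ranges of $P_k$.

By interlacing, the eigenvalues of $U_{k-1}^\top M_kU_{k-1}$ are at most the corresponding top $r$ eigenvalues of $M_k$. By aligning eigenvectors, we can therefore choose $U_k$ so that $U_k^\top S_kU_k\succeq U_{k-1}^\top M_kU_{k-1}$. Iterating, and applying the martingale law of large numbers,
$$U_k^\top X_kU_k\succeq\frac1k\sum_{j\le k}U_{j-1}^\top A_jU_{j-1}=\frac1k\sum_{j\le k}U_{j-1}^\top\Sigma U_{j-1}+o(1)\succeq(\lambda_n-o(1))I.$$
So $X_k$ eventually lies in the compact set $\mathcal K=\{X\in\mathcal M:\lambda_r(X)\ge\lambda_n/2,\ \|X\|\le2\lambda_1\}$.

Write $X_k=X_{k-1}+g_{k-1}/k+\eta_k$, where $g_k=g(X_k)$. For large $k$, Taylor expansion of (9) gives
$$\eta_k=\Pi_{X_{k-1}}(A_k-\Sigma)/k+O(q_k^2/k^2).$$
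Fix any $\beta\in(0,1/2)$. The series $\sum k^\beta\eta_k$ converges, being the sum of an $L^2$-bounded martingale and an absolutely convergent series. Summation by parts gives $\sum_{j>k}\eta_j=O(k^{-\beta})$. Hence $Z_k=X_k+\sum_{j>k}\eta_j$ satisfies
$$Z_k=Z_{k-1}+g_{k-1}/k,\qquad Z_k-X_k=O(k^{-\beta}).\tag{10}$$

### Step 2. The iterates converge to a zero of $g$

This is a Łojasiewicz-type argument. The zeros of $g$ are the matrices $P\Sigma$ with $P$ commuting with $\Sigma$. On these, $f$ takes a finite set $\mathcal V$ of values. We claim that
$$\operatorname{dist}(f(X),\mathcal V)=O(\|g(X)\|_F^2)\qquad\text{uniformly on }\mathcal K.\tag{11}$$

It suffices to treat small $s=\|g(X)\|_F$. We have $\|P\Sigma-\Sigma P\|_F\le s$. In an eigenbasis of $\Sigma$, delete the entries $P_{ij}$ with $\lambda_i\ne\lambda_j$. This changes $P$ by $O(s)$ and produces a symmetric matrix commuting with $\Sigma$. Rounding its eigenvalues to 0 or 1 gives a rank-$r$ projector $P'$ that commutes with $\Sigma$ and satisfies $P-P'=O(s)$.

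Then $X'=P'\Sigma$ is a zero of $g$, and $X-X'=O(s)$. Since $P'^\perp XP'^\perp=(P-P')X(P-P')$,
$$f(X)-f(X')=\tfrac12\|X-X'\|_F^2-\operatorname{tr}(P'^\perp XP'^\perp\Sigma)=O(s^2).$$
This proves (11).

By (10) and the identity $\langle X-\Sigma,g(X)\rangle=-\|g(X)\|_F^2$,
$$f(Z_k)\le f(Z_{k-1})-\|g_{k-1}\|_F^2/(2k)+O(k^{-1-\beta}).$$
So, for a large enough random constant $\Lambda$, the sequence $V_k=f(Z_k)+\Lambda k^{-\beta}$ eventually satisfies
$$V_{k-1}-V_k\ge\|g_{k-1}\|_F^2/(2k).\tag{12}$$
Thus $V_k$ decreases to a limit $V_\infty$, and $\liminf\|g_k\|_F=0$. By (11), $V_\infty\in\mathcal V$. Since $\mathcal V$ is finite, (11) further gives $V_k-V_\infty=O(\|g_k\|_F^2+k^{-\beta})$.

Substituting this into (12) and applying Chung's lemma yields $V_k-V_\infty=O(k^{-\alpha})$ for some $\alpha>0$. By Cauchy–Schwarz and (12),
$$\sum_{N<k\le2N}\|g_{k-1}\|_F/k\le\sqrt{2(V_N-V_\infty)}=O(N^{-\alpha/2}).$$
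This is summable over dyadic $N$. By (10), $X_k$ converges to some $X_\infty\in\mathcal K$, and $g(X_\infty)=0$.

### Step 3. The top eigendirection of the linearisation cannot be avoided

Let $X_*=P_*\Sigma$ be a zero of $g$. Choose an orthonormal eigenbasis $(v_i)$ of $\Sigma$ such that $P_*$ projects onto the span of $\{v_i:i\in\mathcal I\}$. Put $\Pi_*=\Pi_{X_*}$. Use $x=\Pi_*(X-X_*)$ as a chart near $X_*$, with inverse $X(x)$ and Frobenius norm $|x|$.

Let $J$ be the derivative at 0 of $x\mapsto\Pi_*g(X(x))$. In a tangent direction $H$, the range projector has derivative
$$\dot P=P_*^\perp HX_*^++X_*^+HP_*^\perp,$$
where $X_*^+$ is the pseudoinverse. Hence $JH=-H+\dot P\Sigma P_*^\perp+P_*^\perp\Sigma\dot P$. So $J$ is self-adjoint, with the following eigenvalues:

* $-1$, on matrices $H=P_*HP_*$;
* $\lambda_j/\lambda_i-1$, on $H=v_iv_j^\top+v_jv_i^\top$ with $i\in\mathcal I$ and $j\notin\mathcal I$. For this $H$, $\dot P=H/\lambda_i$.

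Let $\theta>-1$ be the largest eigenvalue of $J$.

**Lemma 7.** For every $\theta'<\theta$ there is an open neighbourhood $\mathcal N$ of $X_*$ in $\mathcal M$ such that
$$\mathbb P\big(X_k\in\mathcal N\text{ for all large }k,\text{ and }X_k-X_*=O(k^{\theta'})\big)=0.$$

The proof uses the invariant-cone idea from stable manifold theory. A related two-trajectory argument appears in [14].

*Proof.* **Absolute continuity.** We first show that if $kb\ge r$, the law of $S_k$ is absolutely continuous on $\mathcal M$.

For $p\ge r$, consider the map $W\mapsto[WW^\top]_r$ on the open, full-measure subset of $\mathbb R^{n\times p}$ where $\lambda_r(WW^\top)>\lambda_{r+1}(WW^\top)$. It is a surjective submersion onto $\mathcal M$. Indeed, perturbing the leading $r\times r$ block in the SVD of $W$ produces all tangent directions $PHP$, and rotating $W$ on the left produces the remaining ones. Therefore a Borel subset of $\mathcal M$ is null if and only if its preimage is null.

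At the first $k$ with $kb\ge r$ we have $S_k=[Y_kY_k^\top]_r$, so the claim holds. Now let $\mathcal Z\subset\mathcal M$ be null. The case $p=r+b$, Fubini's theorem and the case $p=r$ show that $\{S\in\mathcal M:[S+BB^\top]_r\in\mathcal Z\}$ is null for almost every $B$. The claim follows by induction.

**Linearisation.** In the chart, (9) reads $x_k=G(x_{k-1},1/k,A_k/k)$, where
$$G(x,s,H)=\Pi_*\big([(1-s)X(x)+H]_r-X_*\big).$$
The map $G$ is smooth near the origin and $G(x,0,0)=x$. Let $\mathcal L(H)$ be the derivative at 0 of $x\mapsto\Pi_*\Pi_{X(x)}H$. It is linear in $H$, and $J=\mathcal L(\Sigma)-I$. For a small $h>0$, whenever $|x|\le h$ and $q_k/k\le h$, Taylor expansion gives
$$D_xG(x,1/k,A_k/k)=I+J/k+\mathcal L(A_k-\Sigma)/k+O(hq_k/k).\tag{13}$$
Here and below in this proof, the constants are deterministic and independent of $h$.

Put $\mathcal T_k=\sum_{j>k}\mathcal L(A_j-\Sigma)/j$. Let $\Omega_N$ be the event that, for all $k\ge N$,
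$$\frac{q_{k+1}}{k+1}\le h,\qquad\|\mathcal T_k\|\le h,\qquad\sum_{k<j\le2k}\frac{q_j}j\le2\,\mathbb Eq_1.$$
This event depends only on $(A_j)_{j>N}$. Almost surely, it holds for all large $N$.

Fix a sequence $(A_j)_{j>N}$ in $\Omega_N$. Take two orbits driven by this sequence, started at time $N$, that both stay in the ball $|x|<h$. Let $d_k$ be their difference and put $\tilde d_k=(I+\mathcal T_k)d_k$. Since $\mathcal T_{k-1}=\mathcal T_k+\mathcal L(A_k-\Sigma)/k$, (13) gives
$$\tilde d_k=\big(I+J/k+O(hq_k/k)\big)\tilde d_{k-1}.$$
Multiply these relations over the window $(k,2k]$. Using $\prod_{k<j\le2k}(I+J/j)=2^J+O(1/k)$ and $1/k\le2h$, we get
$$d_{2k}=(2^J+O(h))\,d_k\qquad(k\ge N).\tag{14}$$

**The cone.** Split $d=d^++d^-$, where $d^+$ is the component in the top eigenspace of $J$. Let $\theta_2<\theta$ be the next eigenvalue. If $|d_k^+|\ge|d_k^-|$, then (14) gives
$$|d_{2k}^+|\ge(2^\theta-Ch)|d_k^+|,\qquad|d_{2k}^-|\le(2^{\theta_2}+Ch)|d_k^+|.$$
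Fix $h$ so small that $2^\theta-Ch>\max\{2^{\theta_2}+Ch,\,2^{\theta'}\}$. Then the cone $|d^+|\ge|d^-|$ is preserved along the times $N,2N,4N,\ldots$. So if $d_N$ is a nonzero top eigenvector, $d_k$ is not $O(k^{\theta'})$.

Consider the Borel set of starting points whose orbit stays in the ball and is $O(k^{\theta'})$. We have shown that it meets each line parallel to a fixed top eigenvector at most once. By Fubini's theorem, it is null.

The matrix $X_N$ is absolutely continuous and independent of $(A_j)_{j>N}$. So the probability that $\Omega_N$ holds and $X_N$ lies in this set is zero. Taking a union over $N$ proves the lemma with $\mathcal N=\{X(x):|x|<h\}$. ∎

### Step 4. Part (a)

If $P_*$ does not minimise $R$, then $\lambda_j>\lambda_i$ for some $i\in\mathcal I$ and $j\notin\mathcal I$. Hence $\theta>0$, and Lemma 7 applies with $\theta'=0$. Countably many of the resulting neighbourhoods cover all such zeros of $g$. So almost surely $X_\infty$ is not one of them.

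Thus $P_k$ converges to a minimiser of $R$, and
$$E_k/t_k=\operatorname{tr}(K_k/t_k)-\operatorname{tr}X_k\to\rho^2.$$
Since also $\mathrm{OPT}_k/t_k\to\rho^2$, part (a) follows.

### Step 5. The rate for the subspace

Let $\gamma>0$. Then $X_\infty=X_*=[\Sigma]_r$ and $\theta=-\gamma$. By (10), $z_k=\Pi_*(Z_k-X_*)$ satisfies
$$z_k=(I+J/k)z_{k-1}+O\big(|z_{k-1}|^2+k^{-\beta}\big)/k.\tag{15}$$
Since $z_k\to0$, Chung's lemma gives
$$|z_k|+\|P_k-P_*\|_F=O(k^{-\nu})\qquad\text{for every }\nu<\min(\gamma,1/2).\tag{16}$$

Suppose now that $\gamma<1/2$. Choose $\gamma'>\gamma$ smaller than $2\gamma$, than $1/2$, and than the moduli of all eigenvalues of $J$ other than $-\gamma$. Take $\beta>\gamma'$. By (16), the error term in (15) is $O(k^{-1-\gamma'})$.

We solve (15) in each eigenspace of $J$. Outside the top eigenspace, Chung's lemma gives $O(k^{-\gamma'})$. In the top eigenspace, divide by $\prod_{j\le k}(1-\gamma/j)=c_\gamma k^{-\gamma}(1+O(1/k))$. The resulting increments are $O(k^{-1-(\gamma'-\gamma)})$, so they are summable. Therefore
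$$\Pi_*(X_k-X_*)=k^{-\gamma}\zeta+O(k^{-\gamma'})$$
for some random $\zeta$ in the top eigenspace. Lemma 7 with $\theta'=-\gamma'$ shows that $\zeta\ne0$ almost surely. By the formula for $\dot P$,
$$k^\gamma(P_k-P_*)\to\zeta/\lambda_r\ne0.\tag{17}$$

### Step 6. Parts (b) and (c)

Let $K\succeq0$ have top rank-$r$ projector $Q$. Every rank-$r$ projector $P$ satisfies
$$\tfrac12\big(\lambda_r(K)-\lambda_{r+1}(K)\big)\|P-Q\|_F^2\le\operatorname{tr}((Q-P)K)\le\tfrac12\lambda_1(K)\|P-Q\|_F^2.\tag{18}$$
This holds because the middle term equals $\operatorname{tr}(P^\perp QK)-\operatorname{tr}(PQ^\perp K)$, and $\operatorname{tr}(P^\perp Q)=\operatorname{tr}(PQ^\perp)=\frac12\|P-Q\|_F^2$. Taking $K=\Sigma$, the assertions about $R(P_k)$ follow from (16) and (17).

Let $Q_k$ be the top rank-$r$ projector of $K_k$. Since $K_k/t_k-\Sigma=O(k^{-\beta})$, we have $Q_k-P_*=O(k^{-\beta})$ for every $\beta<1/2$. By Lemma 4(a),
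$$E_k-\mathrm{OPT}_k=\operatorname{tr}((Q_k-P_k)K_k)+\sum_{j\le k}\operatorname{tr}(P_kD_j).\tag{19}$$
All terms on the right are nonnegative. By (18), the first is $\Theta(k\|P_k-Q_k\|_F^2)$. Since $D_jP_j=0$, the others satisfy
$$\operatorname{tr}(P_kD_j)\le\|P_k-P_j\|^2\operatorname{tr}D_j\le\|P_k-P_j\|^2\|B_j\|_F^2.$$
If $P_k-P_*=O(k^{-\nu})$ with $0<\nu<1/2$, the law of large numbers and summation by parts therefore give $E_k-\mathrm{OPT}_k=O(k^{1-2\nu})$.

If $\gamma<1/2$, take $\nu=\gamma$. By (17), the first term of (19) is $\Theta(k^{1-2\gamma})$, which matches this upper bound. Since $\mathrm{OPT}_k\sim kb\rho^2$, part (b) follows.

If $\gamma\ge1/2$, every $\nu<1/2$ is allowed, so $E_k-\mathrm{OPT}_k\le k^{o(1)}$. For the lower bound, let $j$ be the first index with $jb>r$, so that $D_j=K_j-[K_j]_r$. If $Y_j$ is standard Gaussian, then $D_j$ is nonzero and its law is rotation invariant, so $\operatorname{tr}(P_*D_j)>0$ almost surely. The exceptional set of matrices $Y_j$ is thus Lebesgue null, and the same conclusion holds for our law. By (19),
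$$\liminf_k(E_k-\mathrm{OPT}_k)\ge\operatorname{tr}(P_*D_j)>0.$$
This proves (c). ∎
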